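\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\psum}{\sideset{}{^*}\sum}

\title[Bilateral elliptic hypergeometric series]{Negatively indexed and
bilateral elliptic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1997, Frenkel and Turaev found an elliptic extension of Jackson's
terminating summation. K\"ustner, Schlosser and Yoo recently extended the
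underlying elliptic binomial coefficients to negative entries. Their
convolutions are still finite sums, and infinite sums of this kind diverge in
general. In this paper, we sum such series by convergent Barnes-type
integrals. We prove that a terminating identity which has a confluent limit
with a free argument remains true for negative and complex values of its
terminating indices. This leads to an elliptic extension of Bailey's bilateral
${}_6\psi_6$ summation, to a quadratic elliptic beta integral in every
dimension, and to a cubic elliptic beta integral. We also show that the
reflection $q\mapsto1/q$ turns elliptic hypergeometric integrals on an
arbitrary root system into multilateral series. This gives elliptic extensions,
as formal power series, of the multilateral summations of Gustafson and
van Diejen.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel and Turaev \cite{FT} discovered that Jackson's terminating
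${}_8\phi_7$ summation remains valid when each factor $1-x$ is replaced by the
theta function
\[
\ta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad
(x;p)_\infty=\prod_{j\ge0}(1-xp^j).
\]
Throughout, $0<|p|,|q|<1$, and $(x;q,p)_k$ is defined for all $k\in\Z$ by
$(x;q,p)_0=1$ and $(x;q,p)_{k+1}=\ta(xq^k;p)(x;q,p)_k$. Several arguments
indicate a product, and $aq/bc$ means $aq/(bc)$.

\begin{theorem}[\cite{FT}]\label{thm:FT}
For $n\in\N_0$ and $bcde=a^2q^{n+1}$,
\begin{multline}\label{eq:FT}
\sum_{k\ge0}\frac{\ta(aq^{2k};p)}{\ta(a;p)}
\frac{(a,b,c,d,e,q^{-n};q,p)_k}{(q,aq/b,aq/c,aq/d,aq/e,aq^{n+1};q,p)_k}\,q^k\\
=\frac{(aq,aq/bc,aq/bd,aq/cd;q,p)_n}{(aq/b,aq/c,aq/d,aq/bcd;q,p)_n}.
\end{multline}
\end{theorem}

Schlosser \cite{Schl} identified \eqref{eq:FT} as the Chu--Vandermonde
convolution for lattice paths with elliptic weights. Following Loeb \cite{L}
and Formichella and Straub \cite{FS}, K\"ustner, Schlosser and Yoo \cite{KSY}
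extended this convolution to binomial coefficients with negative entries. All
of their convolutions have finitely many terms. If the terminating index $n$
in \eqref{eq:FT} is itself negative, then the right side still makes sense,
but the left side is an infinite series.

For $p=0$, infinite series make up a large part of the theory \cite{GR}. A
central example is the following sum over all integers.

\begin{theorem}[\cite{B}]\label{thm:Bailey}
For $\la=a^2q/b_1b_2b_3b_4$ with $|\la|<1$,
\[
\sum_{k\in\Z}\frac{1-aq^{2k}}{1-a}\,\la^k\prod_{i=1}^4
\frac{(b_i;q)_k}{(aq/b_i;q)_k}
=\frac{(q,aq,q/a;q)_\infty\prod_{i<j}(aq/b_ib_j;q)_\infty}
{(\la;q)_\infty\prod_i(aq/b_i,q/b_i;q)_\infty}.
\]
\end{theorem}

For $p\ne0$ the corresponding series diverge in general (see
Remark~\ref{rem:div}). Krotkov and Spiridonov \cite{KS} obtained convergent
unilateral series for special bases $q$, and Spiridonov \cite{S3} investigated
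whether an infinite summation lies behind his elliptic beta integral
\cite{S1}. Rains \cite{R2} treated unilateral series as formal series in a
root of $p$. Apart from telescoping sums, we know of no bilateral elliptic
summation.

The usual substitutes for infinite series are contour integrals. Residue
calculus leads from an integral to a terminating sum, but in the other
direction the integral first has to be guessed. For the quadratic and cubic
summations of Warnaar \cite{W} and of Rosengren and Schlosser \cite{RS} that
we consider below, no integrals seem to be known. The search for such integral
analogues is suggested in the introduction of \cite{RS}.

In this paper, we attach to an infinite series a complex number, its
\emph{principal sum} $\sum^*$, which is given by an explicit integral. Our
first main result, Theorem~\ref{thm:cont}, continues terminating identities of
any dimension, and with any mixture of bases $q^\ell$, to identities for
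principal sums. Its hypothesis can be checked by inspecting the parameters. In
particular, \eqref{eq:FT} holds for all $n\in\Z$, and we obtain quadratic and
cubic elliptic beta integrals (Theorems~\ref{thm:quad} and \ref{thm:cubic}).

Our second main result, Theorem~\ref{thm:bil}, is an elliptic ${}_6\psi_6$
summation. Let $b_1\cdots b_6=a^3q$, put $\beta_i=b_i$ for $i\le5$ and
$\beta_6=b_6/p$, and let $\Gamma$ be the elliptic gamma function. On an
explicit open set of parameters we have
\begin{equation}\label{eq:66}
\psum_{k\in\Z}\frac{\ta(aq^{2k};p)}{\ta(a;p)}\,q^k\prod_{i=1}^6
\frac{(b_i;q,p)_k}{(aq/b_i;q,p)_k}
=\frac{\prod_{i}\Gamma(aq/\beta_i,q/\beta_i)}
{\Gamma(q,aq,q/a)\prod_{i<j}\Gamma(aq/\beta_i\beta_j)}.
\end{equation}
For $b_6=p^{1/2}\to0$ this becomes Theorem~\ref{thm:Bailey}. Our third main
result, Theorem~\ref{thm:refl}, converts integrals on root systems into sums
over the coroot lattice. These multilateral sums are identities of formal
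power series, with absolutely convergent coefficients.

We build on several earlier ideas. The principal sum is modelled on
N\"orlund's principal solution of a difference equation \cite{N}, and its
integral belongs to the general class introduced by Spiridonov \cite{S2}.
Expanding in a root of $p$ and appealing to Zariski density is the method of
Rains \cite{R2}, who used it to deduce the elliptic beta integral from
\eqref{eq:FT}; it is related to Ismail's argument \cite{I}. In that deduction
the integral is given, and its limit at $p=0$ has rational normalized moments.
Theorem~\ref{thm:cont} constructs the integral from the series and needs no
such rationality. The formal behaviour of $\Gamma$ under $q\mapsto1/q$ is also
noted in \cite{R2}.

\section{Principal sums}

\subsection{The elliptic gamma function}
For $\ell\ge1$ let
\[
\Gamma_\ell(x)=\prod_{i,j\ge0}
\frac{1-p^{i+1}q^{\ell(j+1)}/x}{1-p^iq^{\ell j}x},\qquad \Gamma=\Gamma_1.
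\]
The following standard facts hold for $\Gamma_\ell$ as well, with $q^\ell$ in
place of $q$. The function $\Gamma$ is holomorphic for $0<|x|<1$, and
$1/\Gamma$ is holomorphic for $|x|>|pq|$. We have
$\Gamma(q)=(p;p)_\infty/(q;q)_\infty$ and
\begin{gather}
\Gamma(qx)=\ta(x;p)\Gamma(x),\quad \Gamma(px)=\ta(x;q)\Gamma(x),\quad
\Gamma(x)\Gamma(pq/x)=1,\label{eq:gam}\\
\Gamma(x)=\exp\sum_{j\ge1}\frac{x^j-(pq/x)^j}{j(1-p^j)(1-q^j)}
\qquad\text{for $|pq|<|x|<1$}.\label{eq:log}
\end{gather}
Since $\ta(x;p)=-x\ta(px;p)=-x\ta(1/x;p)$, we also have
\begin{equation}\label{eq:flip}
(x;q,p)_k=\frac{\Gamma(xq^k)}{\Gamma(x)}=(-x)^kq^{\binom k2}(px;q,p)_k.
\end{equation}

\subsection{A summation method}
We use multi-index notation, such as $x^m=x_1^{m_1}\cdots x_r^{m_r}$,
$q^k=(q^{k_1},\dots,q^{k_r})$ and $|k|=k_1+\dots+k_r$.

\begin{definition}\label{def:psum}
Let $\la_1,\dots,\la_r\in\C^*\setminus q^\Z$, and let
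$F(x)=\sum_{m\in\Z^r}F_mx^m$ be holomorphic near the torus
$|x_1|=\dots=|x_r|=1$. The \emph{principal sum} associated with $\la$ and $F$
is
\[
\psum_{k\in\N_0^r}\la^kF(q^k)
=\sum_{m\in\Z^r}\frac{F_m}{(1-\la_1q^{m_1})\cdots(1-\la_rq^{m_r})}.
\]
\end{definition}

The right side converges absolutely, because the $F_m$ decay geometrically and
the denominators are bounded away from zero.

\begin{proposition}\label{prop:int}
With all integrations over a circle of radius slightly larger than $1$,
\begin{equation}\label{eq:barnes}
\psum_{k\in\N_0^r}\la^kF(q^k)=\oint F(x)\prod_{i=1}^r
\frac{(q;q)_\infty^2\,\ta(\la_i/x_i;q)}{\ta(\la_i,1/x_i;q)}
\frac{dx_i}{2\pi\mathrm ix_i}.
\end{equation}
If $F$ is holomorphic near the closed unit polydisc and all $|\la_i|<1$, then
the principal sum is the ordinary sum.
\end{proposition}

\begin{proof}
For the first claim, insert Kronecker's case of the ${}_1\psi_1$ summation
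\cite[(II.29)]{GR},
\[
\sum_{m\in\Z}\frac{y^m}{1-\la q^m}
=\frac{(q;q)_\infty^2\,\ta(\la y;q)}{\ta(\la,y;q)}\qquad(|q|<|y|<1),
\]
with $y=1/x_i$. For the second, only $m\in\N_0^r$ contribute, and we expand
the denominators as geometric series.
\end{proof}

In one dimension the principal sum is determined by the ratio of consecutive
terms and the choice of a circle. Any sensible sum $\phi(x)$ of the series
$1+h(x)+h(x)h(qx)+\cdots$ should satisfy
\begin{equation}\label{eq:rec}
\phi(x)=1+h(x)\phi(qx).
\end{equation}
For $\rho>0$ let $A_\rho$ be the closed annulus $|q|\rho\le|x|\le\rho$.

\begin{proposition}\label{prop:unique}
Let $h$ be meromorphic on $\C^*$, and suppose that
$h(x)=\la\exp\sum_{m\ne0}h_mx^m$ near the circle $|x|=\rho$, where
$\la\in\C^*\setminus q^\Z$. Then the following hold.
\begin{enumerate}
\item Up to a constant factor, there is a unique meromorphic function $F$ on
$\C^*$ without zeros or poles in $A_\rho$ such that $h(x)=\la F(qx)/F(x)$.
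\item Equation \eqref{eq:rec} has a unique meromorphic solution on $\C^*$
without poles in $A_\rho$. On every annulus containing $A_\rho$ on which
$F=\sum_mF_mx^m$ is holomorphic, it satisfies
\begin{equation}\label{eq:Fphi}
F(x)\phi(x)=\sum_{m\in\Z}\frac{F_mx^m}{1-\la q^m}=\psum_{k\ge0}\la^kF(xq^k).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The series in $F(x)=\exp\sum_{m\ne0}h_mx^m/(q^m-1)$ converges near $A_\rho$,
and $\la F(qx)=h(x)F(x)$ near $|x|=\rho$. This equation extends $F$
meromorphically to $\C^*$. The quotient of two such functions is invariant
under $x\mapsto qx$ and has no poles, so it is constant. For $g=F\phi$,
equation \eqref{eq:rec} reads $g(x)-\la g(qx)=F(x)$. Comparing Laurent
coefficients shows that \eqref{eq:Fphi} is its only solution holomorphic near
$A_\rho$, and the equation again extends it to $\C^*$.
\end{proof}

We call $\phi(x)$ the principal sum of $1+h(x)+h(x)h(qx)+\cdots$ with respect
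to the circle $|x|=\rho$. It may change when the circle is moved across zeros
and poles of $h$. If $h(xq^n)=0$ and $\phi$ is regular at $xq^{n+1}$, then
iterating \eqref{eq:rec} shows that $\phi(x)$ is the ordinary finite sum.

\begin{remark}
Let $X$ be the operator $\phi(x)\mapsto h(x)\phi(qx)$. As in the
noncommutative binomial theorem of \cite{KSY}, the inverse of $1-X$ has two
formal expansions, $\sum_{k\ge0}X^k$ and $-\sum_{k<0}X^k$. A bilateral series
is their difference, applied to the function $1$. In
Section~\ref{sec:bil} the two expansions are realized by two different
circles.
\end{remark}

\section{A continuation theorem}

\subsection{Confluent series}
Let $N=(N_1,\dots,N_l)$, $\xi$ and $\eps$ be variables in $\C^*$. Fix an
integer $L\ge2$ and put $p=\eps^L$. A \emph{monomial} is an expression
\[
u=c\,N^\nu\xi^{\gamma(u)}\eps^{v(u)}
\]
with a constant $c\in\C^*$ and integer exponents. We call $u$ \emph{reduced}
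if $0<v(u)<L$, or if $v(u)=0$ and $\gamma(u)\ge0$. We call $u$ \emph{small} if
it is reduced and $(v(u),\gamma(u))\ne(0,0)$.

\begin{definition}\label{def:confl}
A \emph{confluent series} is a series $S=\sum_{k\in\N_0^r}T(k)$, $r\ge0$,
whose terms are finite products
\begin{equation}\label{eq:T}
T(k)=\la^k\prod_j(u_j;q^{\ell_j},p)_{m_j\cdot k}^{\sigma_j}
\prod_j\frac{\ta(w_jq^{n_j\cdot k};p)}{\ta(w_j;p)},
\end{equation}
with $\sigma_j=\pm1$, $\ell_j\ge1$ and $m_j,n_j\in\Z^r\setminus\{0\}$, such
that no denominator vanishes identically and
\begin{enumerate}
\item each $\la_i$ is a monomial with $v(\la_i)=0$ and $\gamma(\la_i)>0$,
\item each $u_j$ and each $w_j$ is a reduced monomial,
\item $m_j\in\N_0^r$ whenever $v(u_j)=0$.
\end{enumerate}
\end{definition}

Thus, as $\eps\to0$, the series becomes a basic hypergeometric series whose
arguments are positive powers of the free parameter $\xi$, up to factors
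independent of $\xi$. In practice one reaches the form \eqref{eq:T} by shifting
some parameters by $p$ with the help of \eqref{eq:flip}.

We have $T(k)=\la^kF(q^k)$, where
\begin{equation}\label{eq:F}
F(x)=\prod_j\left(\frac{\Gamma_{\ell_j}(u_jx^{\ell_jm_j})}
{\Gamma_{\ell_j}(u_j)}\right)^{\sigma_j}
\prod_j\frac{\ta(w_jx^{n_j};p)}{\ta(w_j;p)}.
\end{equation}
This function is holomorphic in $x$ near the unit torus provided that
\begin{equation}\label{eq:dom}
|p|<1,\qquad |u_j|<1\ \text{ if $\sigma_j=1$},\qquad
|u_j|>|pq^{\ell_j}|\ \text{ if $\sigma_j=-1$}.
\end{equation}
We denote the associated principal sum by $S^*$. It is a meromorphic function
of $(N,\xi,\eps)$ on the domain \eqref{eq:dom}.

\subsection{From terminating to nonterminating identities}

\begin{theorem}\label{thm:cont}
Let $S_1,\dots,S_s$ be confluent series. Let each of $G_1,\dots,G_s$ be the
product of a constant and finitely many factors $\Gamma_\ell(u)^{\pm1}$ with
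$u$ small. Suppose that, for every $N$ in a Zariski dense set
$\mathcal N\subset(\C^*)^l$, no denominator in the terms of the series
vanishes identically in $(\xi,\eps)$, all the series terminate, and
\[
G_1S_1+\dots+G_sS_s=0
\]
identically in $(\xi,\eps)$. Then
\[
G_1S_1^*+\dots+G_sS_s^*=0
\]
as meromorphic functions on the domain where \eqref{eq:dom} holds for all the
series.
\end{theorem}

\begin{proof}
We first prove a formal version of the identity. Choose an integer $C\ge0$
such that $\gamma(y)+Cv(y)\ge0$ for $y=u$ and $y=p/u$, where $u$ runs through
all the reduced monomials in the data. This is possible because each such $y$
has $v(y)>0$, or $v(y)=0\le\gamma(y)$. Put $\eta=\eps\xi^{-C}$ and
$\mathcal R=\C(N)[[\xi,\eta]]$. Then $p$, $u$ and $p/u$ contain only
nonnegative powers of $\xi$ and $\eta$.

It follows that every $\ta(uq^i;p)$ lies in $\C[N^{\pm1}][[\xi,\eta]]$. Its
constant term is $1$ if $u$ is small and $1-uq^i$ otherwise. By
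\eqref{eq:log}, each $G_\nu$ lies in the same ring. Condition (1) of
Definition~\ref{def:confl} now gives $T(k)\in\xi^{|k|}\mathcal R$. So each
series $S_\nu$ converges in $\mathcal R$, to an element $\widehat S_\nu$, and
each coefficient of $\widehat S_\nu$ involves only finitely many terms.

A coefficient of $\sum_\nu G_\nu\widehat S_\nu$ is therefore a rational
function of $N$ that is regular on $\mathcal N$. At a point of $\mathcal N$ it
is a Taylor coefficient of the terminating identity, so it vanishes there.
Zariski density yields
\begin{equation}\label{eq:formal}
G_1\widehat S_1+\dots+G_s\widehat S_s=0\quad\text{in $\mathcal R$}.
\end{equation}

Next we compare $\widehat S$ with $S^*$. Fix a generic $N$ in the projection
of the domain. The inequalities $|u_j|<1$ with $\sigma_j=1$ and $v(u_j)=0$
restrict $\xi$ to a punctured disc $0<|\xi|<\xi_0$, where $\xi_0\le\infty$.
The other inequalities in \eqref{eq:dom} hold for all sufficiently small
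$\eps$, locally uniformly in $N$ and $\xi$.

Consider one of the series. For the factors of \eqref{eq:F} with $v(u_j)>0$ we
use \eqref{eq:log}, and for those with $v(u_j)=0$ we use
\[
\Gamma_\ell(y)=\frac1{(y;q^\ell)_\infty}
\exp\sum_{i\ge1}\frac{(py)^i-(pq^\ell/y)^i}{i(1-p^i)(1-q^{\ell i})}.
\]
For generic $\xi$ in the disc, this shows that $F$ is holomorphic in
$(x,\eps)$ for $x$ near the torus and $\eps$ near $0$. Moreover,
$F=E\sum_{t\ge0}P_t\eps^t$, where the $P_t$ are Laurent polynomials in $x$ and
$\xi$, and
\[
E(x)=\prod_{v(u_j)=0}\left(\frac{(u_j;q^{\ell_j})_\infty}
{(u_jx^{\ell_jm_j};q^{\ell_j})_\infty}\right)^{\sigma_j}
\prod_{v(w_j)=0}\frac{1-w_jx^{n_j}}{1-w_j}.
\]
Since $\la$ does not depend on $\eps$, formula \eqref{eq:barnes} shows that
$S^*$ is holomorphic at $\eps=0$ and may be expanded term by term.

Fix $t$. By condition (3), there is an integer $M\ge0$ such that
$g=(x_1\cdots x_r)^MEP_t$ is holomorphic in $x$ near the closed unit polydisc.
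Apart from a meromorphic factor independent of $x$, it is jointly holomorphic
in $x$ and $\xi$ for $|\xi|<\xi_0$. Hence
\[
[\eps^t]S^*=\sum_{m\in\N_0^r}\frac{g_m}{\prod_{i}(1-\la_iq^{m_i-M})}
\]
is meromorphic on the whole disc $|\xi|<\xi_0$, including its centre.

If $\xi$ is so small that all $|\la_i|<|q|^M$, then
Proposition~\ref{prop:int} gives
\begin{equation}\label{eq:coef}
[\eps^t]S^*=\sum_{k\in\N_0^r}\la^k(EP_t)(q^k)=\sum_{k\in\N_0^r}[\eps^t]T(k),
\end{equation}
with uniform convergence on small circles around $\xi=0$. So the Laurent
expansion of $[\eps^t]S^*$ at $\xi=0$ is $[\eps^t]\widehat S$.

The coefficients of the $G_\nu$ with respect to $\eps$ are also meromorphic on
the disc. By \eqref{eq:formal}, the meromorphic function
$[\eps^t]\sum_\nu G_\nu S_\nu^*$ has Laurent expansion zero at $\xi=0$, so it
vanishes identically. Therefore $\sum_\nu G_\nu S_\nu^*=0$ for generic
$(N,\xi)$ and small $\eps$, and hence on a nonempty open subset of the domain.
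The domain is connected, since it is defined by linear inequalities in the
logarithms of the moduli of the variables. This completes the proof.
\end{proof}

\begin{remark}
Equation \eqref{eq:coef} describes $S^*$ using only the terms of the series.
One expands each term in $\eps$, sums the coefficients, which are convergent
basic hypergeometric series for small $\xi$, and continues them analytically
in $\xi$. The resulting power series in $\eps$ converges to $S^*$ for small
$\eps$.
\end{remark}

\section{An elliptic ${}_6\psi_6$ summation}

Let $b_1\cdots b_6=a^3q$, with $\beta_i=b_i$ for $i\le5$ and $\beta_6=b_6/p$.
Applying \eqref{eq:flip} to $b_5$ and to $aq/b_6$, we write the $k$th term of
\eqref{eq:66} as
\begin{equation}\label{eq:Tk}
T_k=\la^k\,\frac{\ta(aq^{2k};p)}{\ta(a;p)}
\frac{(b_1,b_2,b_3,b_4,pb_5,b_6;q,p)_k}{(aq/\beta_1,\dots,aq/\beta_6;q,p)_k},
\qquad\la=\frac{a^2q}{b_1b_2b_3b_4}.
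\end{equation}

\subsection{The Frenkel--Turaev sum with arbitrary index}

\begin{corollary}\label{cor:FT}
Let $b_1=a$. Suppose that $a,b_2,b_3,b_4,pb_5,b_6$ lie in the open unit disc
and that $|a/\beta_i|>|p|$ for all $i$. Then, with the principal sum formed
from \eqref{eq:Tk} and \eqref{eq:F},
\begin{equation}\label{eq:ntFT}
\psum_{k\ge0}T_k=\frac{\prod_{i=2}^6\Gamma(aq/\beta_i)}
{\Gamma(aq)\prod_{2\le i<j\le6}\Gamma(aq/\beta_i\beta_j)}.
\end{equation}
In this sense \eqref{eq:FT} holds for negative integers $n$.
\end{corollary}

\begin{proof}
Put $B=b_2b_3b_4b_5$. The last relation in \eqref{eq:gam} gives
\[
\Gamma(aq/\beta_6)=\frac1{\Gamma(aq/B)},\qquad
\frac1{\Gamma(aq/b_i\beta_6)}=\Gamma(aqb_i/B)\quad(2\le i\le5).
\]
So for $b_4=q^{-n}$, $n\in\Z$, the right side of \eqref{eq:ntFT} is that of
\eqref{eq:FT} with $(b,c,d,e)=(b_2,b_3,b_5,b_6)$.

Now take $L=2$, $a=\xi$, $b_4=N$ and $b_6=c_0\eps$, with constants
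$b_2,b_3,c_0$. Then $v(b_5)=-1$ and $\la=\xi q/b_2b_3N$, and \eqref{eq:Tk} is
a confluent series. On the right side of \eqref{eq:ntFT} we have
$1/\Gamma(aq/\beta_5\beta_6)=\Gamma(\la)$, and all other arguments are small.
We apply Theorem~\ref{thm:cont} to Theorem~\ref{thm:FT}, with
$\mathcal N=\{q^{-n}:n\in\N_0\}$.
\end{proof}

\begin{example}[$n=-1$]
For $bcde=a^2$ we obtain
\[
\psum_{k\ge0}\frac{\ta(aq^{2k};p)\,(b,c,d,e;q,p)_k\,q^k}
{\ta(a;p)\,(aq/b,aq/c,aq/d,aq/e;q,p)_k}
=\frac{\ta(a/b,a/c,a/d,e/a;p)}{\ta(a,a/bc,a/bd,a/cd;p)}.
\]
This case can be checked directly. Let $\phi(x)$ be the right side at
$(ax^2,bx,cx,dx,ex)$. Then \eqref{eq:rec} is the three-term theta identity
\[
\ta(a/b,a/c,a/d,e/a;p)+\frac ea\,\ta(b,c,d,e;p)=\ta(a,a/bc,a/bd,a/cd;p).
\]
\end{example}

\subsection{The bilateral summation}\label{sec:bil}
We pass to symmetric parameters. Let $s_1\cdots s_6=pq^5$ and
\begin{equation}\label{eq:W}
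W(z)=\frac{\ta(z^2;p)}{\ta(z^2;q)}\prod_{i=1}^6\frac1{\Gamma(s_iz,s_i/z)},
\end{equation}
so that $W(1/z)=W(z)$. Put $u_i=q/s_i$ for $i\le4$ and $u_i=pq/s_i$ for
$i=5,6$. By \eqref{eq:gam} we have $W=\vartheta F$, where
\[
\vartheta(z)=\frac{\ta(s_1/z,s_2/z,s_3/z,s_4/z;q)}{\ta(z^2;q)},\qquad
F(z)=\ta(z^2;p)\prod_{i=1}^6\frac{\Gamma(u_iz)}{\Gamma(s_iz)}.
\]
Here $\vartheta(qz)=\la\vartheta(z)$ with $\la=s_1s_2s_3s_4/q^3$. Under the
substitution
\begin{equation}\label{eq:subst}
a=z^2,\qquad \beta_i=qz/s_i,
\end{equation}
this $\la$ is the one in \eqref{eq:Tk}, and $W(zq^k)/W(z)=T_k$ for all
$k\in\Z$.

We assume that $\la\notin q^\Z$ and that there is a $\rho>0$ with
\begin{equation}\label{eq:H}
|p|<|u_i|\rho<1,\qquad |p|<|s_i|\rho<1\quad(1\le i\le6),\qquad
|p/q^2|<\rho^2<1.
\end{equation}
This holds, for example, if $s_1,\dots,s_4$ are fixed, $s_5$ and $s_6$ are
constant multiples of $p^{1/2}$, and $p$ is small.

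Under \eqref{eq:H}, the function $F$ has a holomorphic logarithm near
$A_\rho$. So Proposition~\ref{prop:unique} applies to
$h(z)=W(qz)/W(z)=\la F(qz)/F(z)$, and $\Phi=W\phi$ is the principal sum of
$\sum_{k\ge0}W(zq^k)$. The terms with $k<0$ form the same series at $q/z$,
because $W(1/z)=W(z)$. Accordingly,
\[
\psum_{k\in\Z}W(zq^k):=\Phi(z)+\Phi(q/z).
\]

\begin{theorem}\label{thm:bil}
Let $s_1\cdots s_6=pq^5$ and $s_1s_2s_3s_4\notin q^\Z$, and assume
\eqref{eq:H}. Then, identically in $z$,
\begin{equation}\label{eq:bil}
\psum_{k\in\Z}W(zq^k)=\frac{(q;q)_\infty}{(p;p)_\infty}
\prod_{1\le i<j\le6}\frac1{\Gamma(s_is_j/q)}.
\end{equation}
Division by $W(z)$ gives \eqref{eq:66}.
\end{theorem}

\begin{proof}
We first show that $\Psi(z)=\Phi(z)+\Phi(q/z)$ is constant, adapting an
argument familiar from the case $p=0$ (cf.\ \cite{M2}). From
$\Phi(z)=W(z)+\Phi(qz)$ we get
\[
\Psi(qz)=\Phi(z)-W(z)+W(1/z)+\Phi(q/z)=\Psi(z).
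\]
Clearly also $\Psi(q/z)=\Psi(z)$.

For $|q|\rho\le|z|\le1$, condition \eqref{eq:H} gives $|s_iz^{\pm1}|>|pq|$. On
this annulus, $W$ therefore has at most simple poles, all at points with
$z^2\in q^\Z$. The same holds for $\Phi$ on $A_\rho$, and hence, by the
recursion, on the whole annulus. Thus it holds for $\Psi$ on $|q|\le|z|\le1$,
and by periodicity on $\C^*$. If $z_0^2\in q^\Z$, then $\Psi(z_0^2/z)=\Psi(z)$,
so $\Psi$ is even in the local coordinate $\log(z/z_0)$ and cannot have a
simple pole at $z_0$. Hence $\Psi$ is holomorphic on $\C^*/q^\Z$, and so it is
constant.

It remains to find the constant. Both sides of \eqref{eq:bil} are meromorphic
in $(s_1,\dots,s_6)$, with $p=s_1\cdots s_6/q^5$. The set where \eqref{eq:H}
holds for some $\rho$ is logarithmically convex and hence connected. So it
suffices to treat generic parameters in a nonempty open subset.

We evaluate $\Psi$ at $z=q/s_1$, where \eqref{eq:subst} gives $b_1=a$. We may
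assume that the hypotheses of Corollary~\ref{cor:FT} hold together with
\eqref{eq:H}. Indeed, choose $a,b_2,b_3,b_4$ in the unit disc, then a small
$\rho$, and then a small $b_6=p^{1/2}$.

We claim that $\Phi(q/z)=\Phi(s_1)=0$. Write $\Phi=\vartheta g$, where
$g=F\phi$ satisfies $g(y)=F(y)+\la g(qy)$. Since $|s_1|>|q|\rho$, we have
$s_1q^j\in A_\rho$ for some $j\ge0$. For generic parameters $F$ is regular at
all points $s_1q^i$ with $i\ge0$; note that $u_1s_1q^i=q^{i+1}$ is not a pole
of $\Gamma$. So $g$ is regular at $s_1$, and the claim follows from
$\vartheta(s_1)=0$.

The numbers $u_iz$ are $a,b_2,b_3,b_4,pb_5,b_6$, and $|z|>|q|\rho$. So $F$ is
holomorphic on an annulus containing $A_\rho$ and $z$. By \eqref{eq:Fphi}, the
quotient $\Phi(z)/W(z)$ is the principal sum in \eqref{eq:ntFT}. Finally,
\eqref{eq:gam} gives $\ta(a;p)/\ta(a;q)=\Gamma(aq,q/a)$, whence
\[
W(q/s_1)=\frac{\Gamma(aq)}{\Gamma(q)}
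\prod_{i=2}^6\frac1{\Gamma(aq/\beta_i,s_1s_i/q)}.
\]
Multiplying this by \eqref{eq:ntFT} and using $aq/\beta_i\beta_j=s_is_j/q$, we
obtain \eqref{eq:bil}. For general $z$ we have
$W(z)=\Gamma(aq,q/a)/\prod_i\Gamma(aq/\beta_i,q/\beta_i)$, which gives
\eqref{eq:66}.
\end{proof}

\begin{remark}\label{rem:div}
A summation method cannot be avoided in \eqref{eq:66}. The term ratio
satisfies $h(pz)=h(z)$ and $h(z)h(1/qz)=1$, so $\log|h|$ has mean zero on the
torus $\C^*/p^\Z$. If $q$ generates a dense subgroup of this torus, then
Atkinson's recurrence theorem \cite{A} shows that, for almost every $z$, a
subsequence of the $|T_k|$ tends to $1$.
\end{remark}

\section{Quadratic and cubic elliptic beta integrals}

By \eqref{eq:barnes}, every summation obtained from Theorem~\ref{thm:cont} is
the evaluation of a convergent integral. We now apply this to series with
mixed bases.

\subsection{A quadratic integral in every dimension}
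Let $f=N_1\cdots N_r$ and $def=a^2q$, let $y_1,\dots,y_r$ be generic, and put
\begin{multline}\label{eq:Q}
Q(k)=q^{|k|}\frac{(b,q/b;q,p)_{|k|}}{(aq/d,aq/e;q,p)_{|k|}}
\prod_{i<j}q^{2k_j}\frac{\ta(q^{2k_i-2k_j}y_i/y_j;p)}{\ta(y_i/y_j;p)}\\
\times\prod_{i,j=1}^r\frac{(N_jy_i/y_j;q^2,p)_{k_i}}{(q^2y_i/y_j;q^2,p)_{k_i}}
\prod_{i=1}^r\frac{\ta(ay_iq^{|k|+2k_i};p)}{\ta(ay_i;p)}\\
\times\prod_{i=1}^r\frac{(ay_i;q,p)_{|k|}\,(dy_i,ey_i;q^2,p)_{k_i}}
{(aqy_i/N_i;q,p)_{|k|}\,(aq^2y_i/b,abqy_i;q^2,p)_{k_i}}.
\end{multline}
Up to the naming of the parameters, one of the quadratic $A_r$ summations of
Rosengren and Schlosser \cite[Section~4.2]{RS} states that, for
$N_i=q^{-2n_i}$ with $n\in\N_0^r$,
\begin{equation}\label{eq:RS}
\sum_{k\in\N_0^r}Q(k)=\frac{(aq^2/bd,abq/d;q^2,p)_{|n|}}{(aq/d;q,p)_{2|n|}}
\prod_{i=1}^r\frac{(aqy_i;q,p)_{2n_i}}{(aq^2y_i/b,abqy_i;q^2,p)_{n_i}}.
\end{equation}
The case $r=1$ is due to Warnaar \cite[Section~4]{W}. By \eqref{eq:flip},
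\begin{equation}\label{eq:Qflip}
q^{|k|}\frac{(q/b;q,p)_{|k|}}{(aq/e;q,p)_{|k|}}
=\Big(\frac{qe}{ab}\Big)^{|k|}\frac{(pq/b;q,p)_{|k|}}{(apq/e;q,p)_{|k|}}.
\end{equation}
This brings $Q(k)$ into the form \eqref{eq:T}, with $\la_i=q^{2i-1}e/ab$. We
use that form to define $F$, the principal sum and the domain \eqref{eq:dom}.

\begin{theorem}\label{thm:quad}
For arbitrary $N_1,\dots,N_r$, subject to \eqref{eq:dom}, the $r$-fold
integral \eqref{eq:barnes} has the value
\begin{multline}\label{eq:quad}
\psum_{k\in\N_0^r}Q(k)=
\frac{\Gamma(aq/d)\,\Gamma_2(aq^2/bdf,abq/df)}
{\Gamma(aq/df)\,\Gamma_2(aq^2/bd,abq/d)}\\
\times\prod_{i=1}^r\frac{\Gamma(aqy_i/N_i)\,\Gamma_2(aq^2y_i/b,abqy_i)}
{\Gamma(aqy_i)\,\Gamma_2(aq^2y_i/bN_i,abqy_i/N_i)}.
\end{multline}
\end{theorem}

\begin{proof}
Take $L=4$, constants $a_0,b_0,y_1,\dots,y_r$, and
\[
a=a_0\eps^2,\qquad b=b_0\eps,\qquad e=ab\xi/q,\qquad d=aq^2/bf\xi.
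\]
Then $\la_i=\xi q^{2i-2}$, and the parameters of the series have the following
values of $v$:
\[
\begin{array}{c|l}
0& y_i/y_j,\ \ N_jy_i/y_j,\ \ q^2y_i/y_j\\
1& b,\ \ aq/d,\ \ dy_i,\ \ aq^2y_i/b\\
2& ay_i,\ \ aqy_i/N_i\\
3& pq/b,\ \ apq/e,\ \ ey_i,\ \ abqy_i.
\end{array}
\]
The parameters in the first row do not involve $\xi$, and the shifted
factorials among them have index $k_i$. So the series is confluent.

On the right side of \eqref{eq:quad} we have $aq^2/bdf=\xi$ and
$aq^2/bd=f\xi$, and all other arguments have $v\in\{1,2,3\}$. Hence all
arguments are small. For $N_i=q^{-2n_i}$ this right side is that of
\eqref{eq:RS}. These points are Zariski dense, so Theorem~\ref{thm:cont}
applies.
\end{proof}

For $r=1$ and $y_1=1$ we move the normalizing factors of \eqref{eq:F} to the
right side. The factors $\Gamma$ cancel there by \eqref{eq:gam}, and we are
left with the following integral, which has four free parameters besides $p$
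and $q$.

\begin{corollary}
Let $def=a^2q$, and suppose that
\[
a,\ b,\ pq/b,\ d,\ e,\ f,\ pd/a,\ e/a,\ pf/a,\ pb/a,\ pq/ab
\]
lie in the open unit disc. Then, over a circle of radius slightly larger
than~$1$,
\begin{multline*}
\oint\frac{\ta(ax^3;p)\,\ta(qe/abx;q)}{\ta(1/x;q)}
\frac{\Gamma(ax,bx,pqx/b)}{\Gamma(aqx/d,apqx/e,aqx/f)}\\
\times\frac{\Gamma_2(dx^2,ex^2,fx^2)}{\Gamma_2(q^2x^2,aq^2x^2/b,abqx^2)}
\frac{dx}{2\pi\mathrm ix}\\
=\frac{(q^2;q^2)_\infty\,\ta(qe/ab;q)}{(p;p)_\infty(q;q)_\infty^2}\,
\frac{\Gamma_2(d,e,f,qe/ab,be/a)}{\Gamma_2(aq^2/bd,aq^2/bf,abq/d,abq/f)}.
\end{multline*}
\end{corollary}

Unlike the integrands of the elliptic beta integral \cite{S1} and of the
quadratic transformations in \cite{R2}, this integrand is not symmetric under
an inversion of $x$.

\subsection{A cubic integral}
Let $ef=a^2b$. For $f=q^{-3n}$ with $n\in\N_0$, Warnaar's elliptic extension
\cite[Section~4]{W} of a cubic summation of Gasper can be written as
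\begin{multline}\label{eq:Wc}
\sum_{k\ge0}\frac{\ta(aq^{4k};p)}{\ta(a;p)}
\frac{(a,b;q,p)_k\,(q/b;q,p)_{2k}\,(e,f;q^3,p)_k}
{(aq/e,aq/f;q,p)_k\,(ab;q,p)_{2k}\,(q^3,aq^3/b;q^3,p)_k}\,q^k\\
=\frac{(aq;q,p)_{3n}\,(ab^2;q^3,p)_n}{(ab;q,p)_{3n}\,(aq^3/b;q^3,p)_n}.
\end{multline}

\begin{theorem}\label{thm:cubic}
Let $ef=a^2b$, and suppose that
\[
a,\ pb,\ q/b,\ e,\ f,\ e/a,\ pf/a,\ pq/ab,\ pb/a
\]
lie in the open unit disc. Then, over a circle of radius slightly larger
than~$1$,
\begin{multline*}
\oint\frac{\ta(ax^4;p)\,\ta(be/ax;q)}{\ta(1/x;q)}
\frac{\Gamma(ax,pbx,qx^2/b)}{\Gamma(apqx/e,aqx/f,abx^2)}
\frac{\Gamma_3(ex^3,fx^3)}{\Gamma_3(q^3x^3,aq^3x^3/b)}
\frac{dx}{2\pi\mathrm ix}\\
=\frac{(q^3;q^3)_\infty\,\ta(be/a;q)}{(p;p)_\infty(q;q)_\infty^2}\,
\frac{\Gamma_3(e,f,be/a)}{\Gamma_3(ab^2,aq^3/bf)}.
\end{multline*}
\end{theorem}

\begin{proof}
In \eqref{eq:Wc} we write
\[
q^k\frac{(b;q,p)_k}{(aq/e;q,p)_k}=\la^k\frac{(pb;q,p)_k}{(apq/e;q,p)_k},
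\qquad\la=\frac{be}a=\frac{ab^2}f.
\]
Take $L=4$, $f=N$, $b=b_0/\eps$ and $a=\xi/b^2$, so that $\la=\xi/N$. The
parameters $f$ and $q^3$ have $v=\gamma=0$. Further, $v=1$ for $q/b$ and $ab$,
$v=2$ for $a$ and $aq/f$, and $v=3$ for $pb$, $e$, $apq/e$ and $aq^3/b$. So
the series is confluent, and \eqref{eq:dom} is the stated domain.

For $f=q^{-3n}$, the right side of \eqref{eq:Wc} equals
\[
\frac{\Gamma(aq/f,ab)\,\Gamma_3(ab^2/f,aq^3/b)}
{\Gamma(aq,ab/f)\,\Gamma_3(ab^2,aq^3/bf)},
\]
in which all arguments are small. By Theorem~\ref{thm:cont}, this is the
principal sum for arbitrary $f$. We insert \eqref{eq:barnes} and simplify by
means of $\ta(a;p)\Gamma(a)=\Gamma(aq)$ and
$\Gamma(pb,q/b)=\Gamma(apq/e,ab/f)=1$. The case $\la\in q^\Z$ follows by
continuity.
\end{proof}

\begin{remark}
The confluence hypothesis has to be checked for each identity. We make no
claim here about the quartic summations or the $D_r$ summations in \cite{RS}.
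\end{remark}

\section{Multilateral series}

\subsection{A reflection formula}
Let $R$ be an irreducible reduced root system of rank $n$, with Weyl group
$\mathfrak W$, weight lattice $P$ and coroot lattice $Q^\vee$. For
$z\in\operatorname{Hom}(P,\C^*)$ we write $z^\omega$ for the value of $z$ at
$\omega\in P$. For $\mu\in Q^\vee$, the point $zq^\mu$ is defined by
$(zq^\mu)^\omega=z^\omega q^{\langle\omega,\mu\rangle}$. The symbol $\int$
denotes integration over the compact torus with respect to normalized Haar
measure.

The following lemma is a consequence of the Macdonald identities. In rank one
it is the relation between the measures for the $q$-Hermite and the
$q^{-1}$-Hermite polynomials \cite{IM}.

\begin{lemma}\label{lem:mac}
Let $H$ be a $\mathfrak W$-invariant Laurent polynomial whose coefficients do
not depend on $q$. Then
\[
\mathcal I_q[H]=\frac{(q;q)_\infty^n}{|\mathfrak W|}
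\int H(z)\prod_{\alpha\in R}(z^\alpha;q)_\infty
\]
is a polynomial in $q$. If $z^\alpha\notin q^\Z$ for all $\alpha\in R$, then
\begin{equation}\label{eq:mac}
\frac1{(q;q)_\infty^n}\sum_{\mu\in Q^\vee}
\frac{H(zq^\mu)}{\prod_{\alpha\in R}(q(zq^\mu)^\alpha;q)_\infty}
=\mathcal I_{1/q}[H],
\end{equation}
and the sum converges absolutely.
\end{lemma}

\begin{proof}
Put $\delta=\frac12\sum_{\alpha>0}\alpha$ and
$D(z)=z^{-\delta}\prod_{\alpha>0}(1-z^\alpha)$. For $\mu\in Q^\vee$ put
$\mu^*=\sum_{\alpha>0}\langle\alpha,\mu\rangle\alpha$ and
$\kappa(\mu)=\frac12\langle\mu^*,\mu\rangle$, a positive definite quadratic
form. For an anti-invariant Laurent polynomial $g=\sum_\omega g_\omega
z^\omega$ let
\[
\Theta_g(z)=\sum_{\mu\in Q^\vee}q^{\kappa(\mu)}z^{\mu^*}g(zq^\mu).
\]
This series converges absolutely, is anti-invariant, and satisfies
$\Theta_g(zq^\mu)=q^{-\kappa(\mu)}z^{-\mu^*}\Theta_g(z)$.

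We use two classical facts \cite{M1}, \cite[Chapters~12 and 13]{K}. The first
is the Macdonald identity
\begin{align*}
\Theta_D(z)&=\sum_{w\in\mathfrak W}\operatorname{sgn}(w)\sum_{\mu\in Q^\vee}
q^{\kappa(\mu)+\langle\delta,\mu\rangle}z^{-w(\delta+\mu^*)}\\
&=(q;q)_\infty^nD(z)\prod_{\alpha\in R}(qz^\alpha;q)_\infty,
\end{align*}
in which the weights $w(\delta+\mu^*)$ are pairwise distinct. The second is
that the holomorphic anti-invariant functions with the above quasi-periodicity
(the anti-invariant theta functions whose level is the dual Coxeter number)
form a one-dimensional space.

Let $g=DH$. By the first fact, the left side of \eqref{eq:mac} is
\[
\sum_\mu\frac{g(zq^\mu)}{\Theta_D(zq^\mu)}=\frac{\Theta_g(z)}{\Theta_D(z)}.
\]
By the second fact this is constant. Since $[z^{-\delta}]\Theta_D=1$, the
constant is
\[
[z^{-\delta}]\Theta_g
=\sum_\mu g_{-\delta-\mu^*}\,q^{-\kappa(\mu)-\langle\delta,\mu\rangle}.
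\]
On the other hand, $\prod_{\alpha\in R}(1-z^\alpha)=D(z)D(z^{-1})$, so the
anti-invariance of $g$ gives
\[
\mathcal I_q[H]=\frac1{|\mathfrak W|}\int g(z)\Theta_D(z^{-1})
=\sum_\mu g_{-\delta-\mu^*}\,q^{\kappa(\mu)+\langle\delta,\mu\rangle}.
\]
Both sums are finite, and
$\kappa(\mu)+\langle\delta,\mu\rangle
=\sum_{\alpha>0}\binom{\langle\alpha,\mu\rangle+1}2\in\N_0$.
\end{proof}

Let $K$ be a ring of Laurent polynomials over $\C(q)$ in some auxiliary
parameters, and let again $p=\eps^L$. A bar denotes the automorphism
$q\mapsto1/q$ of $K[[\eps]]$ that fixes $\eps$ and the auxiliary parameters.
It acts coefficientwise on Laurent polynomials in $z$.

Consider a finite family of pairs $(u_i,\omega_i)$ with $\omega_i\in P$, which
is permuted by the action of $\mathfrak W$ on the second entries. We assume
that $u_i$ is $\eps^{v_i}$ times a Laurent monomial in $q$ and the auxiliary
parameters, where $0<v_i<L$. Define
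\begin{align*}
I&=\frac{(p;p)_\infty^n(q;q)_\infty^n}{|\mathfrak W|}
\int\frac{\prod_i\Gamma(u_iz^{\omega_i})}{\prod_{\alpha\in R}\Gamma(z^\alpha)},\\
W(z)&=\prod_{\alpha>0}\frac{\ta(z^\alpha;p)}{\ta(z^\alpha;q)}
\prod_i\frac1{\Gamma(q\bar u_iz^{\omega_i})}.
\end{align*}

\begin{theorem}\label{thm:refl}
The Taylor series of $I$ at $\eps=0$ lies in $K[[\eps]]$. If
$z^\alpha\notin q^\Z$ for all $\alpha\in R$, then, as formal power series in
$\eps$,
\[
\sum_{\mu\in Q^\vee}W(zq^\mu)=\frac{(q;q)_\infty^n}{(p;p)_\infty^n}\,\bar I.
\]
The coefficient of each power of $\eps$ on the left side is an absolutely
convergent sum.
\end{theorem}

\begin{proof}
Let
$H(z)=\prod_{\alpha\in R}(pz^\alpha;p)_\infty\prod_i\Gamma(u_iz^{\omega_i})$.
By \eqref{eq:log}, each coefficient of $H$ with respect to $\eps$ is an
invariant Laurent polynomial over $K$. Since
$1/\Gamma(x,1/x)=(x,1/x;q)_\infty(px,p/x;p)_\infty$, we have
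$I=(p;p)_\infty^n\mathcal I_q[H]$, where $\mathcal I_q$ is extended
$K$-linearly and coefficientwise. This proves the first claim and gives
$\bar I=(p;p)_\infty^n\mathcal I_{1/q}[\bar H]$.

From \eqref{eq:log} we read off
\begin{equation}\label{eq:bar}
\overline{\Gamma(u_iz^{\omega_i})}=1/\Gamma(q\bar u_iz^{\omega_i}).
\end{equation}
Hence $W(z)=\bar H(z)/\prod_{\alpha\in R}(qz^\alpha;q)_\infty$. It remains to
apply Lemma~\ref{lem:mac}, extended linearly, to each coefficient of $\bar H$.
\end{proof}

The quotient $W(zq^\mu)/W(z)$ is a monomial times a quotient of theta
functions of nome $p$. It arises by $q\mapsto1/q$ from the corresponding
quotient of the integrand for the shift $-\mu$. So the series is elliptic
hypergeometric whenever the integral is, and evaluations and transformations
of such integrals carry over to multilateral series.

\subsection{Summations of type $C_n$}
For $R=C_n$ the roots are $z_i^{\pm1}z_j^{\pm1}$ ($i<j$) and $z_i^{\pm2}$, and
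$Q^\vee=\Z^n$. Exponents $\pm1$ in an argument indicate the product over all
choices of signs. Put
\[
\Delta(z)=\prod_{i<j}\frac{\ta(z_iz_j^{\pm1};p)}{\ta(z_iz_j^{\pm1};q)}
\prod_{i=1}^n\frac{\ta(z_i^2;p)}{\ta(z_i^2;q)}.
\]

\begin{corollary}\label{cor:Cn}
Let $p=\eps^{2n+4}$, let $t$ and all $s_j$ be nonzero constant multiples of
$\eps$, and let $z$ be generic. The following identities hold in the sense of
Theorem~\ref{thm:refl}.
\begin{enumerate}
\item If $s_1\cdots s_{2n+4}=pq^{2n+3}$ and
$W(z)=\Delta(z)/\prod_{i=1}^n\prod_{j=1}^{2n+4}\Gamma(s_jz_i^{\pm1})$, then
\[
\sum_{\mu\in\Z^n}W(zq^\mu)=\frac{(q;q)_\infty^n}{(p;p)_\infty^n}
\prod_{1\le j<k\le2n+4}\frac1{\Gamma(s_js_k/q)}.
\]
\item If $t^{2n-2}s_1\cdots s_6=pq^5$ and
\[
W(z)=\frac{\Delta(z)}{\prod_{i<j}\Gamma(qtz_i^{\pm1}z_j^{\pm1})
\prod_{i=1}^n\prod_{j=1}^6\Gamma(s_jz_i^{\pm1})},
\]
then
\[
\sum_{\mu\in\Z^n}W(zq^\mu)=\frac{(q;q)_\infty^n}{(p;p)_\infty^n}
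\prod_{i=1}^n\frac{\Gamma(qt)}
{\Gamma(qt^i)\prod_{1\le j<k\le6}\Gamma(t^{i-1}s_js_k/q)}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We use two evaluations of Rains \cite[Corollary~3.2 and Theorem~6.1]{R1},
valid when all parameters lie in the unit disc. If the numerator of the
integrand of $I$ is $\prod_{i}\prod_{j=1}^{2n+4}\Gamma(u_jz_i^{\pm1})$ and
$u_1\cdots u_{2n+4}=pq$, then $I=\prod_{j<k}\Gamma(u_ju_k)$. If the numerator
is $\prod_{i<j}\Gamma(tz_i^{\pm1}z_j^{\pm1})
\prod_i\prod_{j=1}^6\Gamma(u_jz_i^{\pm1})$ and $t^{2n-2}u_1\cdots u_6=pq$,
then
\[
I=\prod_{i=1}^n\frac{\Gamma(t^i)}{\Gamma(t)}\prod_{j<k}\Gamma(t^{i-1}u_ju_k).
\]
Let $t$ and all but the last of the $u_j$ be $\eps$ times independent
auxiliary parameters, and determine the last $u_j$ by the balancing condition.
All arguments in the two products have degree strictly between $0$ and $2n+4$
in $\eps$, so the rule \eqref{eq:bar} applies to them. Now use
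Theorem~\ref{thm:refl} with $s_j=q\bar u_j$.
\end{proof}

For $n=1$ both identities have the summand \eqref{eq:W} and the value
\eqref{eq:bil}. For general $n$, the first is an elliptic extension of
Gustafson's $C_n$ ${}_6\psi_6$ summation \cite{G}, and the second is an
elliptic extension of van Diejen's multiple Bailey summation \cite{D}.

\end{document}
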